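\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Stable limit cycles without stable equilibria\\ in high-dimensional random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gaussian non-gradient vector fields on a high-dimensional sphere. We prove that stable periodic orbits can exist, in exponential number, in the regime of absolute instability, where every equilibrium is unstable. We also prove that the non-relaxational spherical $p$-spin model, throughout its regime of relative instability, contains exponentially many attracting approximate copies of any given smooth flow on a closed manifold.
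\end{abstract}

\tableofcontents

\section{Introduction}
The stability of large systems of randomly coupled differential equations has been studied since May \cite{May}, who considered the linearization at one equilibrium. Fyodorov and Khoruzhenko \cite{FK} replaced the random matrix by a Gaussian vector field on $\R^N$ and counted its equilibria with the Kac--Rice formula. Ben Arous, Fyodorov and Khoruzhenko \cite{BFK} sorted these equilibria by stability and found three regimes for the mean counts:
\begin{itemize}
\item \emph{Absolute stability}: there is one equilibrium, and it is stable;
\item \emph{Absolute instability}: there are exponentially many equilibria, and none is stable;
\item \emph{Relative instability}: an exponentially small fraction of the equilibria, but still exponentially many, are stable.
\end{itemize}
The counterpart on the sphere is the non-relaxational $p$-spin model of Cugliandolo, Kurchan, Le Doussal and Peliti \cite{CKLP}. Its mean numbers of equilibria and of stable equilibria were computed by Fyodorov \cite{Fyo} and Garcia \cite{Gar}. Kivimae \cite{Kiv} extended the second moment method of Subag \cite{Sub} to this model. He proved for $p>9$ that these means have the typical exponential rates, so that the transition from relative to absolute instability does occur. See \cite{LLR} for recent work on typical counts in related models.

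These results concern equilibria only. Dynamical mean-field theory predicts chaotic motion from a random initial condition \cite{SCS,FU}. The concluding discussion in \cite{BFK} observes that the absence of stable equilibria supports this prediction, but leaves open whether there are stable periodic orbits. Limit cycles of random vector fields have been counted in the plane \cite{Lun}. In the high-dimensional models above, we know of no result that produces an asymptotically stable periodic orbit.

Here we answer this question for spherical models. Absolute instability is compatible with exponentially many stable limit cycles, and with exponentially many hyperbolic strange attractors.

We now define the model. Fix $p\geq3$ and $\tau\in(0,1)$, and put $d=p-1$. Let $F:\R^N\to\R^N$ be the centered Gaussian polynomial map, homogeneous of degree $d$, with
\begin{equation}\label{eq:cov}
\E\ip{F(x)}{a}\ip{F(y)}{b}=\frac1N\Big(\frac1d\ip ab\ip xy^{d}+\tau\ip ay\ip bx\ip xy^{d-1}\Big).
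\end{equation}
On the unit sphere $\Sp\subset\R^N$ we consider the equation $\dot x=f(x)$, where
\[
f(x):=F(x)-\ip{F(x)}{x}x .
\]
Up to rescaling space and time, this is the model of \cite{CKLP,Kiv}. The excluded value $\tau=1$ gives a gradient flow. Our results involve the following objects.
\begin{itemize}
\item The exponential rate of the mean number of stable equilibria is \cite{Gar}
\[
\Sigma:=\frac12\log d-\frac{(d-1)(1+\tau)}{2(1+d\tau)}.
\]
It is positive exactly when $\tau>\tau_c:=\frac{d-1-\log d}{d\log d-d+1}$, and $\tau_c\in(0,1)$.
\item A compact invariant $C^1$ submanifold without boundary is \emph{normally attracting} if there are $\beta>\alpha\geq0$ and $C$ with the following property. For $t\geq0$, the linearized flow at time $t$ has norm at most $Ce^{-\beta t}$ on the normal (quotient) bundle, and at time $-t$ it has norm at most $Ce^{\alpha t}$ on the tangent bundle. Such a manifold attracts a neighborhood of itself exponentially fast.
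\item Let $X$ be a $C^1$ vector field on a closed connected Riemannian manifold $\M$ of positive dimension, and let $\eta,\mathfrak s>0$. An \emph{$\eta$-copy of $X$ at speed $\mathfrak s$} in a vector field $\sff$ is a normally attracting invariant manifold $\M'$ of $\sff$ that admits a $C^1$ diffeomorphism $\Psi:\M\to\M'$ with
\[
\sff\circ\Psi=\mathfrak s\,D\Psi\,X'\qquad\text{for some $X'$ with }\|X'-X\|_{C^1}<\eta .
\]
\item For an integer $P$, let $U_P:\R^N\to\R^N$ be independent of $F$, with independent centered Gaussian components of covariance $N^{-1}\ip xy^P$. For $M>0$, let $\tilde f$ be the tangential part on $\Sp$ of
\[
\tilde F:=F+MP^{-1/2}U_P .
\]
This is an isotropic Gaussian field of the general type considered in \cite{Fyo,Gar}.
\end{itemize}

\begin{theorem}\label{thm:main}
Fix $p\geq3$ and $\tau\in(\tau_c,1)$. There is $M=M(p,\tau)$ such that the following holds. Suppose that $X$ has no zeros, and let $\eta,\epsilon>0$. For every sufficiently large $P$ there are $c,\mathfrak s>0$ such that, for all large $N$, with probability at least $1-e^{-cN}$:
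\begin{enumerate}
\item[(a)] at every equilibrium of $\tilde f$, the linearization has at least $cN$ eigenvalues with positive real part;
\item[(b)] $\tilde f$ has at least $e^{N(\Sigma-\epsilon)}$ pairwise disjoint $\eta$-copies of $X$ at speed $\mathfrak s$, each of diameter at least $c$.
\end{enumerate}
\end{theorem}

Take $\M$ to be a circle, $X$ a unit field and $\eta$ small. Then each copy is a hyperbolic stable limit cycle, whose period and diameter are of order one as $N\to\infty$. If $X$ generates the geodesic flow of a closed hyperbolic surface, structural stability shows that each copy is a transitive hyperbolic attractor of positive entropy. We stress that $P$ does not depend on $N$.

We derive Theorem \ref{thm:main} from a robust form of the next result, which concerns the unperturbed model and allows any $X$.

\begin{theorem}\label{thm:pure}
Fix $p\geq3$, $\tau\in(\tau_c,1)$, a vector field $X$ on $\M$, and $\eta,\epsilon>0$. There are $c,\mathfrak s>0$ such that, for all large $N$, with probability at least $1-e^{-cN}$, the field $f$ has at least $e^{N(\Sigma-\epsilon)}$ pairwise disjoint $\eta$-copies of $X$ at speed $\mathfrak s$, each of diameter at least $c$.
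\end{theorem}

So on the exponential scale, stable limit cycles and strange attractors are at least as numerous as stable equilibria. Both counts are lower bounds, and we do not prove matching upper bounds. We do not estimate the basins of attraction, so there is no conflict with the predictions for random initial conditions. We also do not treat the pure model with $\tau\leq\tau_c$, or the model on $\R^N$.

Let us describe the proofs. A periodic orbit is not a zero of a finite-dimensional Gaussian field, so the usual Kac--Rice count does not see it. We count instead equilibria whose Jacobian has $K$ eigenvalues just outside the edge of the elliptic law, with prescribed linear and quadratic terms on the corresponding invariant subspace. For this we use the partial Schur change of variables of Edelman, Kostlan and Shub \cite{EKS}, with a $K$-dimensional block; the two-dimensional block, parametrized by a Stiefel manifold, appears in the work of Dubova and Yang \cite{DY}. At the edge, the entropy of the subspace exactly cancels the cost of the outliers. A center manifold reduction then produces the attractor. Realizing a given flow in this way goes back to Pol\'a\v cik \cite{Pol}, and our reduction to quadratic fields uses ideas from \cite{Ker,Vak,TdL}.

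The equilibria that we count are an exponentially small fraction of the stable ones, so the second moment bounds of \cite{Sub,Kiv} do not suffice. We prove a matching second moment bound for pairs of subspaces, and then combine it with Gaussian concentration, as in Frieze's argument \cite{Fri}. Finally, the perturbation in Theorem \ref{thm:main} is small in $C^0$ but not in $C^1$. An equilibrium feels its full derivative and becomes unstable. A moving trajectory feels only the average of this derivative, which is small.

\subsection{Notation}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$, and $a\asymp b$ for two-sided bounds. Constants never depend on $N$. They may depend on $p,\tau,X,\eta$, and we point out any further dependence. The symbol $o(\cdot)$ refers to $N\to\infty$ with all other parameters fixed. We write $\|\cdot\|$ for the operator norm of a linear or multilinear map, and $\|\cdot\|_2$ for its Frobenius norm. All $C^j$ norms are defined using operator norms.

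\section{Change-of-variables}
In this section we define the equilibria to be counted and compute their mean number.

\subsection{Preliminary steps}
Write $\ip{F(x)}a=T(a;x,\dots,x)$, where $T\in\R^N\otimes\mathrm{Sym}^d\R^N$. Polarizing \eqref{eq:cov} gives
\begin{equation}\label{eq:covT}
\E\, T(a_0;a_1,\dots,a_d)T(b_0;b_1,\dots,b_d)=\frac1{Nd\cdot d!}\sum_\sigma\tau^{\mathbf 1\{\sigma(0)\neq0\}}\prod_{i=0}^d\ip{a_i}{b_{\sigma(i)}},
\end{equation}
where $\sigma$ runs over permutations of $\{0,\dots,d\}$. Thus $T=T_1+T_2$ with independent summands, where $T_1$ has covariance $\frac{1-\tau}{Nd}I$ and $T_2$ is fully symmetric. The covariance of $T$ lies between $\frac{1-\tau}{Nd}I$ and $\frac p{Nd}I$. A union bound over a net gives a constant $C_T=C_T(p,\tau)$ with
\begin{equation}\label{eq:normT}
\pp(\|T\|>C_T)\leq d^{-2N}.
\end{equation}

For $x\in\Sp$, let $\Pi$ be the orthogonal projection onto $x^\perp$. In the chart $x^\perp\ni z\mapsto(x+z)/|x+z|$, the field $f$ becomes
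\begin{equation}\label{eq:chart}
f_x(z)=(1+|z|^2)^{\frac{1-d}2}\big(\Pi F(x+z)-\ip{F(x+z)}x\,z\big).
\end{equation}
This is linear in $T$, and its $C^3$ norm on $\{|z|\leq\frac12\}$ is $O(\|T\|)$. Set
\[
\lambda:=\ip{F(x)}x,\qquad J:=\Pi\,DF(x)|_{x^\perp},\qquad g:=\Pi\,DF(x)^{\top}x .
\]
If $f(x)=0$, then
\begin{equation}\label{eq:taylor}
f_x(z)=(J-\lambda)z+\tfrac12\Pi D^2F(x)[z,z]-\ip gz z+O(\|T\||z|^3).
\end{equation}

The following deterministic lemma is proved in Appendix \ref{app}. From now on we fix its $K$, $L$ and $B_0$.

\begin{lemma}\label{lem:quad}
There are $K\geq1$, $R_Q,\eta_0>0$ and a quadratic field $Q(y)=Ly+B_0(y,y)$ on $\R^K$, with $\det L\neq0$ and $B_0$ symmetric, such that the following holds. Every $C^1$ field $Q'$ on $\{|y|\leq R_Q\}$ with $\|Q'-Q\|_{C^1}\leq\eta_0$ has an $\eta$-copy of $X$ at speed $1$ in $\{|y|<R_Q\}$, of diameter at least $\eta_0$. If $X$ has no zeros, then $|Q'|\geq\eta_0$ on this copy.
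\end{lemma}

A \emph{flag} is a pair $(x,\mathcal V)$, where $x\in\Sp$ and $\mathcal V\subset x^\perp$ is a subspace of dimension $K$. Let $V$ be an $N\times K$ matrix whose columns are an orthonormal basis of $\mathcal V$. Let $E=x^\perp\cap\mathcal V^\perp$, with orthogonal projection $\Pi_E$. With respect to $x^\perp=\mathcal V\oplus E$, write
\[
J=\begin{pmatrix}\Lambda&W\\W'&J_E\end{pmatrix},\qquad
\begin{aligned}B(y,y')&:=\tfrac12V^{\top}D^2F(x)[Vy,Vy'],\\ B^\perp(y,y')&:=\tfrac12\Pi_ED^2F(x)[Vy,Vy'],\end{aligned}
\]
and put $\theta:=(\lambda,\Lambda,B)$. By \eqref{eq:covT}, entries of $T$ in an orthonormal basis are independent when their multisets of indices differ. Hence
\begin{equation}\label{eq:indep}
(\Pi F(x),g),\quad\lambda,\quad\Lambda,\quad B,\quad(W,W'),\quad J_E,\quad B^\perp\qquad\text{are independent.}
\end{equation}
The coordinates of $\Pi F(x)$ are independent with variance $1/(dN)$. The matrix $J$ is elliptic: $\E J_{ij}J_{kl}=N^{-1}(\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk})$. Since $\tau<1$, the vector $\theta$ is nondegenerate. Its dimension is fixed, and its density is $e^{-NI(\theta)+O(\log N)}$, where
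\[
I(\theta)=\frac{d\lambda^2}{2(1+d\tau)}+I_1(\Lambda)+I_2(B),\qquad I_1(u\,\mathrm{Id})=\frac{Ku^2}{2(1+\tau)} .
\]
Here $I_1,I_2$ are positive definite quadratic forms that do not depend on $N$ or on the basis $V$.

\subsection{Special flags}
Let $\mathcal E\subset\mathbb C$ be the solid ellipse with real semi-axis $1+\tau$ and imaginary semi-axis $1-\tau$. Let $\Phi(\zeta)$ be the average of $\log|\zeta-\cdot|$ over $\mathcal E$. This function is continuous, and $\Phi(1+\tau)=\tau/2$. We choose parameters $\delta,\kappa\in(0,1)$ with $\kappa^3\|L\|\leq\delta/8$, and set
\[
u:=1+\tau+\delta,\qquad\theta_*:=(u,\;u\,\mathrm{Id}+\kappa^3L,\;\kappa B_0).
\]

We use two facts about elliptic matrices. The empirical spectral measure of $J_E$ converges in probability to the uniform law on $\mathcal E$ \cite{NO}. With probability tending to one, $\|(\zeta-J_E)^{-1}\|$ is bounded by a constant depending on $\delta$, uniformly over $\operatorname{dist}(\zeta,\mathcal E)\geq\delta/2$ \cite[Theorem 2.10]{OR}. Integrating the resolvent along the boundary of this region, we obtain $C_\delta\geq1$ and $\omega_N\to0$ such that, with probability tending to one,
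\begin{equation}\label{eq:good}
\begin{gathered}
\|e^{t(J_E-u)}\|\leq C_\delta e^{-\delta t/2}\quad\text{for }t\geq0,\\
\big|N^{-1}\log|\det(\zeta-J_E)|-\Phi(\zeta)\big|\leq\omega_N\quad\text{for }|\zeta-u|\leq\delta/4 .
\end{gathered}
\end{equation}
Suppose that \eqref{eq:good} holds and $\|\Lambda-u\|\leq\delta/4$. Then
\begin{equation}\label{eq:Y}
Y:=\int_0^\infty e^{-t(\Lambda-u)}We^{t(J_E-u)}\,dt\quad\text{satisfies}\quad\Lambda Y-YJ_E=W,\quad\|Y\|\leq\frac{4C_\delta}{\delta}\|W\|.
\end{equation}

\begin{defn}
A flag is \emph{special} for $T$ if the following hold:
\begin{enumerate}
\item[(S1)] $\Pi F(x)=0$ and $W'=0$;
\item[(S2)] $|\theta-\theta_*|\leq1/N$ for some choice of the basis $V$;
\item[(S3)] the bounds \eqref{eq:good} hold;
\item[(S4)] $\|W\|\leq2$, $|V^{\top}g|\leq N^{-1/3}$ and $\|YB^\perp\|\leq N^{-1/3}$;
\item[(S5)] $\|T\|\leq C_T$.
\end{enumerate}
We then call $x$ a \emph{special point}. Let $Z$ be the number of special flags.
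\end{defn}

For large $N$, a special point determines its flag, because $\mathcal V$ is the spectral subspace of $J$ for the eigenvalues with real part at least $u-\delta/4$. Moreover, $L$ is invertible, so $\|(J-\lambda)^{-1}\|$ is bounded in terms of $\delta$ and $\kappa$. By \eqref{eq:taylor}, there is therefore $c_*=c_*(\delta,\kappa)>0$ such that
\begin{equation}\label{eq:sep}
\text{no other zero of $f$ lies within distance $c_*$ of a special point.}
\end{equation}

\subsection{The first moment}
We use the Kac--Rice formula in the following form; see \cite[Chapter 6]{AW}. Let $\mathsf s$ be a smooth section of a Euclidean vector bundle whose rank equals the dimension of the Riemannian base. Suppose that $\mathsf s$ depends linearly on a finite-dimensional Gaussian vector, and that each $\mathsf s(\mathbf v)$ has a density $\varphi_{\mathbf v}$. Then almost surely all zeros of $\mathsf s$ are nondegenerate, and for measurable random weights $w\geq0$,
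\begin{equation}\label{eq:KR}
\E\sum_{\mathsf s(\mathbf v)=0}w(\mathbf v)=\int\varphi_{\mathbf v}(0)\,\E\big[w(\mathbf v)\,|\det D\mathsf s(\mathbf v)|\;\big|\;\mathsf s(\mathbf v)=0\big]\,d\mathbf v .
\end{equation}
In this finite-dimensional setting, \eqref{eq:KR} is the coarea formula. We give the manifold of flags the metric that makes it a Riemannian submersion over $\Sp$ with standard Grassmannian fibers.

\begin{lemma}\label{lem:jac}
At a zero, the Jacobian of the section $(x,\mathcal V)\mapsto(\Pi F(x),W')$ is
\[
|\det(\Lambda-\lambda)|\,|\det(J_E-\lambda)|\prod_{\mu\in\operatorname{spec}\Lambda}|\det(J_E-\mu)| .
\]
\end{lemma}
\begin{proof}
The first component depends only on $x$, and its derivative is $J-\lambda$. So the full derivative is block triangular. Fix $x$ and move $\mathcal V$ to the graph of a small map $H:\mathcal V\to E$. To first order, $W'$ changes by $J_EH-H\Lambda$. The eigenvalues of this linear map of $H$ are the differences of the eigenvalues of $J_E$ and $\Lambda$.
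\end{proof}

Let $\mu_1,\dots,\mu_K$ be the eigenvalues of $L$. Under (S2) and (S3), the Jacobian equals $e^{N\mathcal D+o(N)}$ uniformly, where $\mathcal D:=\Phi(u)+\sum_j\Phi(u+\kappa^3\mu_j)$. Define
\[
\Sigma_*:=\frac12\log(de)+\frac K2+\mathcal D-I(\theta_*),\qquad
\Sigma_1:=\frac12\log(de)+\Phi(u)-\frac{du^2}{2(1+d\tau)} .
\]

\begin{lemma}\label{lem:first}
Both $\Sigma_*$ and $\Sigma_1$ tend to $\Sigma$ as $(\delta,\kappa)\to0$. If $\Sigma_*>0$, then $\E Z=e^{N\Sigma_*+o(N)}$.
\end{lemma}
\begin{proof}
Both quantities are continuous in $(\delta,\kappa)$. At $(0,0)$ we have $\Sigma_1=\Sigma$ and
\[
\Sigma_*-\Sigma_1=K\Big(\frac12+\Phi(1+\tau)-\frac{1+\tau}2\Big)=0 .
\]
Let $Z'$ count the flags that satisfy (S1)--(S4). The manifold of flags has volume $(2\pi e/N)^{(K+1)N/2}e^{o(N)}$. The density of the section at zero is $d^{N/2}(N/2\pi)^{(K+1)N/2}e^{o(N)}$. Condition on (S1). By \eqref{eq:indep}, (S2) has probability $e^{-NI(\theta_*)+o(N)}$. Given (S2) as well, (S3) holds with probability tending to one. So does (S4). Indeed, $W$ has independent centered entries of variance $(1-\tau^2)/N$. The vectors $g$ and $B^\perp(y,y')$ are centered and isotropic, with coordinates of variance $O(1/N)$, and $B^\perp$ is independent of the bounded $K$-row matrix $Y$. Now \eqref{eq:KR} gives $\E Z'=e^{N\Sigma_*+o(N)}$.

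Each flag counted by $Z'$ gives a distinct nonsingular solution $(x,\lambda)$ of $F(x)=\lambda x$, $|x|^2=1$. So $Z'\leq2d^N$ by B\'ezout's theorem, and \eqref{eq:normT} gives $0\leq\E Z'-\E Z\leq2d^{-N}$.
\end{proof}

\section{Estimating the second moment}
This section is devoted to the following bound. Recall that $\Sigma>0$.

\begin{prop}\label{prop:second}
If $\delta$ and $\kappa$ are sufficiently small, then $\E Z^2\leq e^{o(N)}(\E Z)^2$.
\end{prop}

\subsection{Pairs of points with a large overlap}
Fix $r_1\in(0,1)$. Let $Z_2$ be the number of ordered pairs of special points, not necessarily distinct, with $|\ip x{x'}|\geq r_1$. The next estimate is a version of the two-point computation in \cite{Sub,Kiv}. We include a direct proof.

\begin{lemma}\label{lem:pairs}
If $\delta$ is sufficiently small, independently of $r_1$, then
\[
\E Z_2\leq2\E Z+\exp\Big\{2N\Sigma_1-\frac{N\Sigma r_1^2}{4\log d}+o(N)\Big\}.
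\]
\end{lemma}
\begin{proof}
Pairs with $x'=\pm x$ contribute at most $2\E Z$. The zeros of $f$ come in antipodal pairs. So by \eqref{eq:sep}, every other pair has overlap $r=\ip x{x'}$ with $|r|\leq r_*$, for some $r_*(\delta,\kappa)<1$. We apply \eqref{eq:KR} to $(f(x),f(x'))$ on $\{r_1\leq|r|\leq r_*\}$. At a special pair, the Jacobian is at most $e^{2N\Phi(u)+o(N)}$, and $(F(x),F(x'))=(\lambda x,\lambda'x')$ with $\lambda,\lambda'=u+O(1/N)$. It remains to bound the density of $(F(x),F(x'))$ at such a point. Put
\[
S:=\frac{1-r^{2d}}{1-r^2}=\sum_{j=0}^{d-1}r^{2j}\in[1,d],\qquad\rho:=r^{d-1}.
\]

The components orthogonal to $x$ and $x'$ have density $(dN/2\pi)^{N-2}(1-r^{2d})^{-(N-2)/2}$ at zero. The volume element is $(2\pi e/N)^Ne^{o(N)}(1-r^2)^{(N-3)/2}dr$. The product of these is $(de)^NS^{-N/2}e^{o(N)}dr$.

The four remaining components are independent of the others. Their covariance is $\asymp N^{-1}I$, with constants depending on $r_*$. Consider
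\[
\mathsf a:=\ip{F(x)}x+\ip{F(x')}{x'},\qquad\mathsf b:=\ip{F(x)}{x'}+\ip{F(x')}x-r\mathsf a .
\]
At our point, $\mathsf a=2u+O(1/N)$ and $\mathsf b=0$. From \eqref{eq:cov},
\begin{align*}
dN\Var\mathsf a&=2(1+d\tau)(1+r^2\rho),\qquad dN\Cov(\mathsf a,\mathsf b)=2(1+d\tau)r\rho(1-r^2),\\
dN\Var\mathsf b&=2(1-r^2)\big(1+d\tau\rho-(1+d\tau)r^2\rho\big).
\end{align*}
Therefore
\[
dN\Var(\mathsf a\mid\mathsf b)=\frac{2(1+d\tau)}{1-G},\qquad G:=\frac{\rho(S-1)}{(1+\rho)(S+d\tau\rho)} .
\]
A Gaussian rate function can only decrease under a linear map. So the density of the four components is at most $\exp\{-N\frac{du^2}{1+d\tau}(1-G)+o(N)\}$. Altogether, the pairs under consideration contribute at most $\exp\{2N\Sigma_1+N\sup_r\psi(r)+o(N)\}$, where
\[
\psi(r):=-\frac12\log S+\frac{du^2}{1+d\tau}G .
\]

We claim that
\begin{equation}\label{eq:G}
G\leq\frac{d-1}{2d(1+\tau)}\cdot\frac{\log S}{\log d}.
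\end{equation}
The arithmetic-geometric mean inequality gives $S\geq d|\rho|$. Hence $G\leq0$ if $\rho\leq0$. If $\rho>0$, put $t=S/\rho\geq d$. We use $1+\rho\geq2\sqrt\rho$, and the fact that $\sqrt t/(t+d\tau)$ decreases for $t\geq d\tau$, to get
\[
G\leq\frac{S-1}{\sqrt S}\cdot\frac{\sqrt t}{2(t+d\tau)}\leq\frac{S-1}{\sqrt S}\cdot\frac{\sqrt d}{2d(1+\tau)} .
\]
The function $\frac{S-1}{\sqrt S\log S}=\frac{\sinh(\frac12\log S)}{\frac12\log S}$ increases on $(1,d]$, and \eqref{eq:G} follows. Consequently
\[
\psi(r)\leq-\frac{\log S}{\log d}\Big[\frac12\log d-\frac{(d-1)u^2}{2(1+\tau)(1+d\tau)}\Big].
\]
The bracket equals $\Sigma$ at $\delta=0$, so it is at least $\Sigma/2$ for small $\delta$. Finally, $\log S\geq\log(1+r_1^2)\geq r_1^2/2$.
\end{proof}

\subsection{Nearly orthogonal flags}
For two flags, consider the $N\times(K+1)$ matrices $\mathbf V=(x,V)$ and $\mathbf V'=(x',V')$. The quantities
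\[
R:=\|\mathbf V^{\top}\mathbf V'\|_2,\qquad s:=\max\{|\mathbf V^{\top}x'|,|\mathbf V'^{\top}x|\}
\]
do not depend on the bases. Let $\xi_0=(\Pi F(x),W',\lambda,\Lambda)$ and $\xi_1=(\xi_0,B)$, and let $\xi_0',\xi_1'$ be the same vectors for the second flag. We denote densities by $\varphi$.

\begin{lemma}\label{lem:dec}
There are $C_1,c_1>0$, independent of $\delta$ and $\kappa$, such that the following hold at all values compatible with (S1) and (S2) for both flags.
\begin{enumerate}
\item[(i)] If $R\leq c_1$, then $\varphi(\xi_1,\xi_1')\leq e^{C_1(1+NR^3)}\varphi(\xi_1)\varphi(\xi_1')$.
\item[(ii)] If $s\leq c_1$, then $\varphi(\xi_0,\xi_0')\leq e^{C_1(1+Ns)}\varphi(\xi_0)\varphi(\xi_0')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\xi=\xi_1$ and $\varepsilon=R^2$ in case (i). Write $\xi=\xi_0$ and $\varepsilon=s$ in case (ii). Every linear functional of $\xi$ has the form $\phi=\sum_{\mathbf m}T(a_{\mathbf m};\mathbf m)$, where $\mathbf m$ runs over multisets of $d$ columns of $\mathbf V$. We have $N\Var\phi\asymp\sum|a_{\mathbf m}|^2$. In case (ii) each $\mathbf m$ contains $x$, because $d\geq2$. By \eqref{eq:covT}, $N\Cov(\phi,\phi')$ is a sum of $O(1)$ terms of two types:
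\begin{itemize}
\item $\ip{a_{\mathbf m}}{a'_{\mathbf m'}}$ times a product of $d$ entries of $\mathbf V^{\top}\mathbf V'$;
\item $\ip{a_{\mathbf m}}{v'}\ip{a'_{\mathbf m'}}v$ times a product of $d-1$ such entries, where $v$ and $v'$ are columns of $\mathbf V$ and $\mathbf V'$.
\end{itemize}
Normalize $\xi,\xi'$ to standard Gaussian vectors $\hat\xi,\hat\xi'$, and let $\Gamma$ be their cross-covariance. The first type contributes to $\Gamma$ a matrix of norm $O(\varepsilon)$. The second contributes a matrix of bounded rank and bounded norm. Hence $\|\Gamma\|_2^2\lesssim1+N\varepsilon^2$.

The summand $T_1$ produces only terms of the first type. So if $c_1$ is small, its contribution alone gives $\Var(\phi+\phi')\gtrsim\Var\phi+\Var\phi'$. This means that $\|\Gamma\|\leq1-c$ for some $c>0$. For a symmetric matrix $H$ with $\|H\|<1$ we have $(I+H)^{-1}\geq I-H$. Applying this to the joint covariance gives
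\[
\log\frac{\varphi(\xi,\xi')}{\varphi(\xi)\varphi(\xi')}\leq-\frac12\log\det(I-\Gamma^{\top}\Gamma)+\ip{\hat\xi}{\Gamma\hat\xi'}\leq C\|\Gamma\|_2^2+\ip{\hat\xi}{\Gamma\hat\xi'}.
\]
By (S1) and \eqref{eq:indep}, only the coordinates of $\theta$ and $\theta'$ enter the last term, and $|\hat\xi|,|\hat\xi'|\lesssim\sqrt N$. For these coordinates, the vectors $a_{\mathbf m}$ and $a'_{\mathbf m'}$ lie in the column spans of $\mathbf V$ and $\mathbf V'$. So each term of the covariance is a product of $d+1\geq3$ entries of $\mathbf V^{\top}\mathbf V'$, and in case (ii) one of these entries involves $x$. Thus $\ip{\hat\xi}{\Gamma\hat\xi'}$ is $O(NR^3)$ in case (i) and $O(Ns)$ in case (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:second}}
Take two independent uniformly distributed flags, with uniform bases. Each entry of $\mathbf V^{\top}\mathbf V'$ is then the inner product of two independent uniform unit vectors. Hence
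\begin{equation}\label{eq:tail}
\pp(R>t)\leq2(K+1)^2e^{-c_KNt^2},\qquad c_K:=\frac1{2(K+1)^2}.
\end{equation}
Choose $R_0,s_0\in(0,\min\{c_1,1\})$ with $C_1R_0\leq c_K/2$ and $C_1s_0\leq c_KR_0^2/2$. Put $r_1^2=s_0^4/(2(K+1))$. None of these numbers depends on $\delta$ or $\kappa$. Let $Z_{\mathrm I}$ count the ordered pairs of special flags with $R\leq R_0$. Let $Z_{\mathrm{II}}$ count those with $R>R_0$ and $s\leq s_0$.

Apply \eqref{eq:KR} to pairs of flags. We bound the Jacobian of a special pair by $e^{2N\mathcal D+o(N)}$, and after that we retain only (S1) and (S2). Lemma \ref{lem:dec}(i) and \eqref{eq:tail} give
\[
\E Z_{\mathrm I}\leq e^{2N\Sigma_*+o(N)}\,\E\big[e^{C_1NR^3};R\leq R_0\big]\leq e^{2N\Sigma_*+o(N)}.
\]
For $Z_{\mathrm{II}}$ we also discard the condition on $B$, at the cost of a factor $e^{N\kappa^2I_2(B_0)+o(N)}$ for each flag. For small $\kappa$, Lemma \ref{lem:dec}(ii) and \eqref{eq:tail} give
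\[
\E Z_{\mathrm{II}}\leq\exp\big\{N\big(2\Sigma_*+2\kappa^2I_2(B_0)+C_1s_0-c_KR_0^2\big)+o(N)\big\}\leq e^{2N\Sigma_*+o(N)}.
\]

The remaining pairs have $s>s_0$, and we count them deterministically. Fix a special flag. Let $x_1,\dots,x_m$ be the special points with $|\mathbf V^{\top}x_i|>s_0$. Apply the Cauchy--Schwarz inequality to the matrices $\mathbf V\mathbf V^{\top}$ and $\sum_ix_ix_i^{\top}$. This gives
\[
2r_1^2m^2=\frac{(ms_0^2)^2}{K+1}\leq\sum_{i,j}\ip{x_i}{x_j}^2\leq r_1^2m^2+Z_2 .
\]
So $m\leq\sqrt{Z_2}/r_1$. The number of pairs with $s>s_0$ is therefore at most $2Z\sqrt{Z_2}/r_1\leq\frac12Z^2+2Z_2/r_1^2$, and
\[
Z^2\leq2Z_{\mathrm I}+2Z_{\mathrm{II}}+4Z_2/r_1^2 .
\]
By Lemma \ref{lem:first}, for small $\delta$ and $\kappa$ we have $\Sigma_*>0$ and $2\Sigma_1-\Sigma r_1^2/(4\log d)<2\Sigma_*$. Lemma \ref{lem:pairs} then gives $\E Z_2\leq e^{2N\Sigma_*+o(N)}$. Since $\E Z=e^{N\Sigma_*+o(N)}$, the proof is complete. \qed

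\section{The flow near a special point}
We now show that each special point produces a copy of $X$, and that the copy survives perturbations whose size does not depend on $N$.

\begin{prop}\label{prop:local}
For each $\delta$ there is $C_2$ such that the following holds if $\kappa$ is small in terms of $\delta$, and $N$ is large. Let $x$ be a special point.
\begin{enumerate}
\item[(a)] Every $C^1$ field $\sff$ on $\{z\in x^\perp:|z|\leq\frac14\}$ with $\|\sff-f_x\|_{C^1}\leq\kappa^6$ has an $\eta$-copy of $X$ at speed $\kappa^3$. The copy lies in $\{|z|\leq C_2\kappa^2\}$ and has diameter at least $\kappa^2/C_2$. If $X$ has no zeros, then $|\sff|\geq\kappa^5/C_2$ on it.
\item[(b)] The number of special points within distance $\kappa$ of $x$ is bounded independently of $N$.
\end{enumerate}
\end{prop}
\begin{proof}
In this proof, constants may depend on $\delta$ but not on $\kappa$. Take $V$ as in (S2), and introduce coordinates $(y,w)\in\R^K\times E$ by
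\[
z=\kappa^2\big(V(y-Yw)+w\big).
\]
By \eqref{eq:Y}, this is $\kappa^2$ times a linear map with bounded norm and bounded inverse. It makes $J-\lambda$ block diagonal, with blocks $\Lambda-\lambda$ and $J_E-\lambda$. By \eqref{eq:taylor}, (S2) and (S4), the quadratic term in the equation for $y$, evaluated at $w=0$, is
\[
\kappa^2\big(B(y,y)+YB^\perp(y,y)-\ip g{Vy}y\big)=\kappa^3B_0(y,y)+O(N^{-1/3}|y|^2).
\]
The cubic remainder and the perturbation $\sff-f_x$ each contribute $O(\kappa^4)$. So for large $N$, on the ball of radius $3R_Q$, the equation $\dot z=\sff(z)$ reads
\[
\dot y=\kappa^3Q(y)+\kappa^2\mathsf q(y,w)+O(\kappa^4),\qquad\dot w=(J_E-u)w+O(\kappa^2).
\]
Here the errors are measured in $C^1$, and $\mathsf q$ is a quadratic map of bounded norm with $\mathsf q(y,0)=0$.

Multiply every term except $(J_E-u)w$ by a smooth radial cutoff, equal to one on the ball of radius $2R_Q$ and supported in the ball of radius $3R_Q$. By (S3) and Lemma \ref{lem:center}, the resulting system has an invariant graph $w=h(y)$ with $\|h\|_{C^1}\lesssim\kappa^2$, which attracts at rate $\delta/4$. The cutoff equals one near the part of the graph over $\{|y|\leq R_Q\}$. On that part, the flow is given by
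\[
\dot y=\kappa^3Q'(y),\qquad\|Q'-Q\|_{C^1}\lesssim\kappa .
\]
For small $\kappa$, Lemma \ref{lem:quad} gives a copy of $X$ inside the graph. Its tangential rates are $O(\kappa^3)$, which is less than $\delta/4$, so it is normally attracting in the whole space. The bounds in (a) follow from those in Lemma \ref{lem:quad} by undoing the scaling.

For (b), note that $W'=0$. Hence $\Pi_Ef_x(z)-(J_E-u)\Pi_Ez$ is $O(\kappa)$-Lipschitz on $\{|z|\leq2\kappa\}$. By (S3), $\|(J_E-u)^{-1}\|\lesssim1$. So any two zeros $z,z'$ in this ball satisfy $|\Pi_E(z-z')|\lesssim\kappa|z-z'|$. For small $\kappa$ this gives $|V^{\top}(z-z')|\geq|z-z'|/2$. By \eqref{eq:sep}, the special points in the ball therefore project injectively to a bounded subset of $\R^K$ whose separation does not depend on $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:pure}}\label{sec:pure}
Choose $\delta$, and then $\kappa$, so that Propositions \ref{prop:second} and \ref{prop:local} apply, $\Sigma_*>\max\{0,\Sigma-\epsilon\}$, and $4C_2\kappa^2<\kappa$. Let $\mathcal G$ be the set of tensors for which $Z\geq\frac12\E Z$. By the Paley--Zygmund inequality, $\pp(T\in\mathcal G)\geq e^{-o(N)}$. The covariance of $T$ is $O(N^{-1})$, so Gaussian concentration gives
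\[
\pp(T\in\mathcal G)\;\pp\Big(\inf_{T^\circ\in\mathcal G}\|T-T^\circ\|_2\geq t\Big)\leq e^{-cNt^2}\qquad\text{for }t>0 .
\]
Take $t$ to be a small multiple of $\kappa^6$. With probability at least $1-e^{-c'N}$, there is then $T^\circ\in\mathcal G$ with $\|T-T^\circ\|_2<t$. Let $f^\circ$ be its vector field. By Lemma \ref{lem:first} and Proposition \ref{prop:local}(b), we can greedily select points $x_1,\dots,x_m$ that are special for $T^\circ$ and satisfy
\begin{equation}\label{eq:robust}
m\geq e^{N(\Sigma-\epsilon)},\qquad|x_i-x_j|\geq\kappa\ \ (i\neq j),\qquad\|f_{x_i}-f^\circ_{x_i}\|_{C^1}\leq\kappa^6/2 .
\end{equation}
The last bound holds on $\{|z|\leq\frac12\}$, because \eqref{eq:chart} is linear in $T$. Now apply Proposition \ref{prop:local}(a) for $T^\circ$, with $\sff=f_{x_i}$. It gives a copy of $X$ in $f$, at speed $\mathfrak s=\kappa^3$, within distance $C_2\kappa^2$ of each $x_i$. These copies are disjoint. \qed

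\section{Proof of Theorem \ref{thm:main}}
We keep $\delta$ and $\kappa$ from Section \ref{sec:pure}, and we work on the event that \eqref{eq:robust} holds and $\|T\|\leq C_T$. In this section constants may depend on $\delta$, $\kappa$ and $M$, but not on $P$. We write $\lesssim_{\log}$ for a bound that holds up to a constant times a power of $\log P$.

\subsection{Bounds on the perturbation}
Put $\su(a):=U_P(a/|a|)$ and $\ell:=P^{-1/3}$.

\begin{lemma}\label{lem:noise}
Fix $c_0\in(0,1)$. For large $P$ and large $N$, with probability at least $1-e^{-N}$,
\begin{align}
\|D^j\su(a)\|&\lesssim_{\log}P^{j/2}&&\text{for }j=0,1,2\text{ and }\tfrac12\leq|a|\leq2,\label{eq:n1}\\
\Big\|\frac1\ell\int_0^\ell D\su(a+te)\,dt\Big\|&\lesssim_{\log}P^{5/12}&&\text{for }1\leq|a|\leq\tfrac32,\ \ c_0\leq|e|\leq c_0^{-1},\ \ |\ip ae|\leq\tfrac12|e| .\label{eq:n2}
\end{align}
\end{lemma}
\begin{proof}
The components of $\su$ are independent, with covariance $N^{-1}k(a,b)^P$, where $k(a,b)=\ip ab/(|a||b|)$. The first derivatives of $k$ are $O(\sqrt{1-k^2})$, so they vanish on the diagonal. Hence $D^j\su(a)$, tested against unit vectors, has variance $O(P^j/N)$. Similarly, the covariance of first derivatives at $a$ and at $b$ is at most
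\[
CN^{-1}P\big(1+P(1-k^2)\big)|k|^{P-2}\lesssim N^{-1}Pe^{-cP(1-k^2)}.
\]
On a segment as in \eqref{eq:n2}, we have $1-k(a+te,a+t'e)^2\gtrsim(t-t')^2$. So the average in \eqref{eq:n2}, tested against unit vectors, has variance $O(N^{-1}P^{1/2}\ell^{-1})=O(N^{-1}P^{5/6})$.

Each quantity to be bounded is thus the supremum of a Gaussian process over a bounded subset of $\R^{4N}$. Take a net of mesh $P^{-5}$, which has $e^{O(N\log P)}$ points. A union bound gives the claims on the net, with probability at least $1-e^{-2N}$.

To pass to all points, write $U_P$ using a tensor of order $P+1$ with independent entries of variance $1/N$. Take a net of mesh $1/(2P+2)$ in each argument. A union bound shows that the operator norm of this tensor is $O(\sqrt{P\log P})\leq P$, with probability at least $1-e^{-2N}$. Then $\|D^j\su\|\lesssim P^4$ for $j\leq3$, and the error made by the first net is $O(1/P)$.
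\end{proof}

\subsection{All equilibria are unstable}
By \eqref{eq:n1}, for large $P$ the multiplier $\tilde\lambda=\ip{\tilde F(x)}x$ satisfies $|\tilde\lambda|\leq C_T+1$ on all of $\Sp$. Fix $x$ and put $n=N-1$. The matrix $\tilde J=\Pi D\tilde F(x)|_{x^\perp}$ is independent of $\tilde F(x)$. It is an $n\times n$ elliptic matrix with off-diagonal variance $(1+M^2)/N$ and correlation $\tau'=\tau/(1+M^2)$.

Ben Arous and Zeitouni \cite{BZ} proved that the empirical spectral measure of a real Ginibre matrix satisfies a large deviation principle at speed $n^2$. The rate function is good and vanishes only at the circular law. So there are absolute constants $c_2,c_3>0$ with the following property. For entries of variance $1/n$, the probability of having at most $c_2n$ eigenvalues with real part greater than $\frac12$ is at most $e^{-c_3n^2}$.

The density of the elliptic law with respect to the Ginibre law has second moment $(1-\tau'^2)^{-n^2/2}$. Choose $M\geq4(C_T+1)$ so large that $-\log(1-\tau'^2)\leq c_3$. By the Cauchy--Schwarz inequality, the event
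\[
\mathcal B:=\{\text{$\tilde J$ has at most $c_2n$ eigenvalues with real part greater than $C_T+1$}\}
\]
has probability at most $e^{-c_3n^2/4}$ for large $N$. Now apply \eqref{eq:KR} to $\tilde f$. The expected number of equilibria at which $|\tilde\lambda|\leq C_T+1$ and $\mathcal B$ occurs is at most
\[
e^{O(N)}\,\E\big[(\|\tilde J\|+C_T+1)^{2n}\big]^{1/2}\,\pp(\mathcal B)^{1/2}\leq e^{O(N)-c_3n^2/8}.
\]
The linearization at an equilibrium is $\tilde J-\tilde\lambda$, so this proves (a).

\subsection{Averaging along trajectories}
Fix a point $x=x_i$ from \eqref{eq:robust}, and write $\sff=f_x$. On $\{|z|\leq\frac12\}$ we have $\|\sff\|_{C^2}\lesssim1$. Choose $c_0>0$ with $4c_0\leq\kappa^5/C_2$ and $|\sff|\leq c_0^{-1}$, and apply Lemma \ref{lem:noise} with this $c_0$. In the chart at $x$, the field $\tilde f$ equals $\sff+\sv$, where
\[
\sv(z):=MP^{-1/2}\,|x+z|\,(\Pi-zx^{\top})\,\su(x+z).
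\]
The matrix in front of $\su$ has bounded derivatives. So \eqref{eq:n1} gives
\begin{equation}\label{eq:v}
|\sv|\lesssim_{\log}P^{-1/2},\qquad\|D\sv\|\lesssim_{\log}1,\qquad\|D^2\sv\|\lesssim_{\log}P^{1/2}.
\end{equation}
For $|z|\leq\frac25$, define
\[
\chi(z):=\int_0^\ell\Big(1-\frac t\ell\Big)\sv\big(z+t\sff(z)\big)\,dt,\qquad\bar\sv(z):=\frac1\ell\int_0^\ell\sv\big(z+t\sff(z)\big)\,dt .
\]
By \eqref{eq:v}, we have $\|\chi\|_{C^1}\lesssim_{\log}P^{-1/3}$ and $\|D^2\chi\|\lesssim_{\log}P^{1/6}$. For large $P$, the map $\mathsf H=\mathrm{id}+\chi$ is therefore a diffeomorphism onto a set that contains $\{|z|\leq\frac14\}$. Integration by parts in $t$ gives
\[
D\chi\,\sff=-\sv+\bar\sv+\mathsf r,\qquad\mathsf r:=\int_0^\ell t\Big(1-\frac t\ell\Big)D\sv(z+t\sff)\,D\sff\,\sff\,dt .
\]
Hence
\begin{equation}\label{eq:conj}
D\mathsf H\,(\sff+\sv)=\sff+\mathsf e,\qquad\mathsf e:=\bar\sv+\mathsf r+D\chi\,\sv .
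\end{equation}
Again by \eqref{eq:v},
\[
\|\mathsf r\|_{C^1}\lesssim_{\log}\ell^2P^{1/2}=P^{-1/6},\qquad\|D\chi\,\sv\|_{C^1}\lesssim_{\log}P^{-1/3},\qquad|\bar\sv|\lesssim_{\log}P^{-1/2}.
\]
Suppose that $|\sff(z)|\geq c_0$. Then $a=x+z$ and $e=\sff(z)$ satisfy the conditions of \eqref{eq:n2}, because $\ip ae=\ip ze$. Up to an error $\lesssim_{\log}\ell$, the derivative $D\bar\sv(z)$ is $MP^{-1/2}$ times the average in \eqref{eq:n2}, composed with bounded matrices. So $\|D\bar\sv(z)\|\lesssim_{\log}P^{-1/12}$. We conclude that the $C^1$ norm of $\mathsf e$ on $\{|\sff|\geq c_0\}$ tends to zero as $P\to\infty$, uniformly in $N$ and $i$.

Let $\vartheta$ be a smooth function of $|\sff(z)|^2$ that vanishes when $|\sff|\leq c_0$ and equals one when $|\sff|\geq2c_0$. On $\{|z|\leq\frac14\}$, put
\[
\hat\sff:=(\sff+\vartheta\mathsf e)\circ\mathsf H^{-1}.
\]
For large $P$ we have $\|\hat\sff-\sff\|_{C^1}\leq\kappa^6/2$. By \eqref{eq:robust} and Proposition \ref{prop:local}(a), $\hat\sff$ has an $\eta$-copy $\M'$ of $X$ at speed $\kappa^3$. Since $X$ has no zeros, $|\hat\sff|\geq4c_0$ on $\M'$. Thus $|\sff|>3c_0$ on $\mathsf H^{-1}(\M')$, and $\vartheta=1$ near this set. There, by \eqref{eq:conj}, $\mathsf H$ conjugates $\sff+\sv$ to $\hat\sff$. Hence $\mathsf H^{-1}(\M')$ is an $\eta$-copy of $X$ in $\tilde f$. For large $P$, it lies within distance $2C_2\kappa^2$ of $x_i$ and has diameter at least $\kappa^2/(4C_2)$. The $m$ copies obtained in this way are disjoint, which proves (b). \qed

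\appendix
\section{Invariant manifolds}\label{app}
We use the persistence theorem of Fenichel \cite{Fen} and Hirsch, Pugh and Shub \cite[Theorem 4.1]{HPS}. It states that if a $C^1$ field has a normally attracting invariant manifold, then every sufficiently $C^1$-close field has one that is $C^1$-close to it. We apply this theorem only in fixed dimension.

We also use the following observation. Let $\M'$ be normally attracting inside a locally invariant submanifold $\mathcal N$. Suppose that along $\M'$ the normal bundle of $\mathcal N$ is contracted at a rate larger than the tangential rate $\alpha$ of $\M'$. Then $\M'$ is normally attracting in the whole space, because the linearized flow on its normal bundle is block triangular.

\subsection{A center manifold bound independent of dimension}
\begin{lemma}\label{lem:center}
For $C_0\geq1$ and $\gamma>0$ there is $\varepsilon_0>0$ such that the following holds for every Euclidean space $E$. Consider the system
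\[
\dot y=a(y,w),\qquad\dot w=Aw+b(y,w)\qquad\text{on }\R^K\times E .
\]
Assume that $\|e^{tA}\|\leq C_0e^{-\gamma t}$ for $t\geq0$, and that $\|a\|_{C^1},\|b\|_{C^1}\leq\varepsilon\leq\varepsilon_0$. Then there is an invariant $C^1$ graph $w=h(y)$ with $\|h\|_{C^1}\lesssim C_0\varepsilon/\gamma$. Along every solution, $\zeta=w-h(y)$ satisfies $|\zeta(t)|\leq C_0e^{-\gamma t/2}|\zeta(0)|$ for $t\geq0$.
\end{lemma}
\begin{proof}
This is the global center manifold theorem. It holds in Banach spaces, including the $C^1$ regularity of $h$; see \cite[Section 6.1]{Hen}. We recall how the constants arise. Take $\varepsilon_0\leq\gamma/(8C_0)$. For a bounded $1$-Lipschitz map $h$, let $y(t)$ solve $\dot y=a(y,h(y))$ with $y(0)=y_0$, and set
\[
(\mathcal Th)(y_0):=\int_{-\infty}^0e^{-tA}\,b\big(y(t),h(y(t))\big)\,dt .
\]
Two solutions $y(t)$ separate at rate at most $2\varepsilon$. So $\mathcal Th$ is bounded by $C_0\varepsilon/\gamma$ and has Lipschitz constant at most $2C_0\varepsilon/(\gamma-2\varepsilon)<1$. Likewise, $\mathcal T$ contracts the supremum norm by the factor $C_0\varepsilon/(\gamma-2\varepsilon)$. Its fixed point is $h$. Finally, invariance of the graph gives $|\dot\zeta-A\zeta|\leq2\varepsilon|\zeta|$, and Gr\"onwall's inequality gives the last claim.
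\end{proof}

\subsection{Proof of Lemma \ref{lem:quad}}
By approximation, we may assume that $X$ is smooth. If $X$ has no zeros, we decrease $\eta$ so that no field within $\eta$ of $X$ has zeros. Embed $\M$ in $\{q\in\R^k:|q|<\frac14\}$, and let $\pi$ be the nearest point projection onto $\M$. For the field $X(\pi q)-\nu(q-\pi q)$, the distance to $\M$ decays like $e^{-\nu t}$. So $\M$ is normally attracting for large $\nu$. Approximate this field in $C^1$, on a compact neighborhood of $\M$, by a polynomial field $\mathsf X$ with components
\[
\mathsf X_i(q)=\sum_{|\beta|\leq m}c_{i\beta}q^\beta,\qquad m\geq1 .
\]
By persistence, we can arrange that $\mathsf X$ has a normally attracting manifold $\M_1\subset\{|q|<\frac12\}$, that $\pi$ maps $\M_1$ diffeomorphically onto $\M$, and that the induced field on $\M$ is within $\eta/2$ of $X$ in $C^1$.

Introduce a variable $y_\alpha$ for each multi-index with $|\alpha|\leq m$, and let $K$ be the number of these variables. Identify $q_i$ with $y_{e_i}$. Set $D_0=y_0^2-y_0$ and $D_{e_i}=0$. For $|\alpha|\geq2$, set $D_\alpha=y_\alpha-q_iy_{\alpha-e_i}$, where $i$ is the first index with $\alpha_i>0$. Define
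\[
Q_\alpha(y):=\sum_{i:\,\alpha_i>0}\alpha_i\,y_{\alpha-e_i}\sum_\beta c_{i\beta}y_\beta-\nu'D_\alpha(y).
\]
This field has degree at most two and no constant term. The submanifold $\mathcal N=\{y_\alpha=q^\alpha\text{ for all }\alpha\}$ is invariant, and on it $\dot q=\mathsf X(q)$.

Use $\zeta_\alpha=y_\alpha-q^\alpha$, for $|\alpha|\neq1$, as normal coordinates. To first order in $\zeta$,
\[
\dot\zeta=-\nu'\big(I-\mathsf N(q)\big)\zeta+O(|\zeta|),
\]
where the error does not depend on $\nu'$. Here $(\mathsf N\zeta)_\alpha=q_i\zeta_{\alpha-e_i}$ for $|\alpha|\geq3$, with $i$ as above, and the other coordinates of $\mathsf N\zeta$ vanish. We have $\|\mathsf N(q)\|\leq|q|\leq\frac12$. So the normal bundle of $\mathcal N$ is contracted at rate at least $\nu'/2-O(1)$. For large $\nu'$, the lift of $\M_1$ to $\mathcal N$ is therefore normally attracting for $Q$.

Let $R_Q$ be large enough that the open ball of this radius contains the lift. By persistence, every $Q'$ that is $C^1$-close to $Q$ has a normally attracting manifold $\M'$ that is $C^1$-close to the lift. The smooth map $\tilde\pi(y):=\pi(q)$ restricts to a diffeomorphism $\M'\to\M$; let $\Psi$ be its inverse. The field $X'=(D\tilde\pi\,Q')\circ\Psi$ is $C^1$, and it is within $\eta$ of $X$ when $Q'$ is close enough to $Q$. The lower bounds on the diameter and on $|Q'|$ follow from compactness. All these properties hold on a $C^1$ neighborhood of $Q$. So we may add a small multiple of the identity to the linear part of $Q$ to make it invertible, and then decrease $\eta_0$. \qed

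\end{document}
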